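\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathfrak B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathsf D}
\newcommand{\LL}{\mathrm L}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$~\textsc{Step #1.}}

\begin{document}

\title[Weighted fast diffusion: a short proof]{Weighted fast diffusion equations:\\
A short proof of the sharp asymptotic rates\\ and of the convergence in relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35K55, 35B40; Secondary: 26D10, 35K67.}
\keywords{Fast diffusion equation, weights, Barenblatt profiles, free energy, rate of
convergence, relative error, Hardy-Poincar\'e inequality, Caffarelli-Kohn-Nirenberg inequality.}

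\begin{abstract}
Bonforte, Dolbeault, Muratori and Nazaret proved that a solution of the weighted fast diffusion
equation which is trapped between two Barenblatt profiles converges in free energy at the rate
given by the spectral gap of the linearized problem, and exponentially in relative error. We give
a short proof of both results for the whole range of parameters. It needs no Harnack inequality,
no H\"older estimate and no compactness argument. The spectral gap inequality is applied to the
difference of the pressures, which gives exponential decay from the initial time on. A global
$\LL^q$ estimate then transfers this decay to the uniform norm. For a singular weight
$|x|^{-\gamma}$, the resulting rate in relative error is better than the original one.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

In self-similar variables, the \emph{weighted fast diffusion equation}
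$u_t+|x|^\gamma\,\nabla\cdot(|x|^{-\beta}\,u\,\nabla u^{m-1})=0$ takes the form
\begin{equation}\label{FP}
v_t+|x|^\gamma\,\nabla\cdot\Big[\,|x|^{-\beta}\,v\,\nabla\big(v^{m-1}-|x|^\sigma\big)\Big]=0\,,
\quad(t,x)\in\R^+\times\R^d\,,
\end{equation}
with $\sigma:=2+\beta-\gamma$ and $v(0)=v_0$. The parameters are always subject to
\begin{equation}\label{parameters}
d\ge2\,,\quad 0<m<1\,,\quad\gamma<d\,,\quad\gamma-2<\beta<\tfrac{d-2}d\,\gamma\,,
\end{equation}
so that $\sigma>0$ and $d-2-\beta>0$. We write $d\mu:=|x|^{-\gamma}\,dx$, denote the norm of
$\LL^q(\R^d,d\mu)$ by $\|\cdot\|_q$, and set
\[
\delta:=\frac1{1-m}\,,\quad p:=\delta+1=\frac{2-m}{1-m}>2\,,\quad
n:=\frac{2\,(d-\gamma)}\sigma>2\,,\quad m_\ast:=\frac{d-4-2\,\beta+\gamma}{d-2-\beta}\,.
\]
The \emph{Barenblatt profiles} $\B_C(x):=(C+|x|^\sigma)^{-\delta}$, $C>0$, are stationary
solutions of~\eqref{FP}. Our assumptions on the initial datum are those of M.~Bonforte,
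J.~Dolbeault, M.~Muratori and B.~Nazaret in~\cite{BDMN2}.

\smallskip\noindent{\bf(H1)} $\B_{C_1}\le v_0\le\B_{C_2}$ for some constants $C_1>C_2>0$.

\smallskip\noindent{\bf(H2)} For some $C\in[C_2,C_1]$, the function $v_0-\B_C$ is
$\mu$-integrable, and its integral is zero if $m>m_\ast$.

\smallskip\noindent Assumption (H2) is the \emph{relative mass condition}. It selects the limit
profile $\B:=\B_C$, with respect to which the \emph{free energy} and the \emph{relative Fisher
information} are defined:
\begin{align*}
\F[v]&:=\frac1{m-1}\int_{\R^d}\big[v^m-\B^m-m\,\B^{m-1}\,(v-\B)\big]\,d\mu\,,\\
\I[v]&:=\int_{\R^d}v\,\big|\nabla v^{m-1}-\nabla\B^{m-1}\big|^2\,\frac{dx}{|x|^\beta}\,.
\end{align*}

Two functional inequalities are involved. The first is the critical
\emph{Caffarelli-Kohn-Nirenberg inequality}~\cite{CKN}: under~\eqref{parameters}, there is a
constant $\mathsf S=\mathsf S(d,\beta,\gamma)$ such that
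\begin{equation}\label{CKN}
\|g\|_{\frac{2n}{n-2}}^2\le\mathsf S\int_{\R^d}|\nabla g|^2\,\frac{dx}{|x|^\beta}
\quad\forall\,g\in C^1_c(\R^d)\,.
\end{equation}
The second defines the rate. The measure $d\nu:=\B^{2-m}\,d\mu$ is finite if and only if
$m>m_\ast$. Let $\Lambda$ be the optimal constant in the \emph{Hardy-Poincar\'e inequality}
\begin{equation}\label{HP}
\Lambda\,\min_{c\in\R}\int_{\R^d}|g-c|^2\,d\nu\le\int_{\R^d}|\nabla g|^2\,\B\,\frac{dx}{|x|^\beta}\,,
\quad g\in\LL^2(\R^d,d\nu)\,.
\end{equation}
The minimum is attained at the $\nu$-average of $g$ if $m>m_\ast$, and at $c=0$ otherwise.
Thus $\Lambda$ is the spectral gap of the linearized problem. It is independent of $C$ and
positive for $m\neq m_\ast$, and it is computed in~\cite{BDMN1}. For instance, if $\delta\ge n$,
then $\Lambda=\frac12\,\sigma^2\min\{2\,\delta-n,\,\delta\,\eta\}$, where $\eta>0$ solves
$\eta\,(\eta+n-2)=4\,(d-1)/\sigma^2$. (The values displayed in~\cite[Proposition~3]{BDMN2} are
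written without the factor $\sigma^2/4$ that the normalization of~\eqref{HP} requires.) The value
of $\Lambda$ plays no role in our proofs.

\medskip The purpose of this paper is to give a short proof of the two following results.

\begin{Thm}\label{Thm:Rates}
Assume~\eqref{parameters}, {\rm(H1)-(H2)} and $m\neq m_\ast$. Then the solution $v$ of~\eqref{FP}
satisfies
\[
\F[v(t)]\le\mathcal K\,\F[v_0]\,e^{-2\,(1-m)\,\Lambda\,t}\quad\forall\,t\ge0\,.
\]
\end{Thm}

\begin{Thm}\label{Thm:RUC}
Under the same assumptions, $w:=v/\B$ satisfies
\[
\|w(t)-1\|_q\le\mathcal K\,e^{-2\,\frac{(1-m)^2}{2-m}\,\Lambda\,t}\quad\forall\,t\ge0\,,
\quad\forall\,q\in\big[\tfrac{2-m}{1-m},\infty\big]\,.
\]
\end{Thm}

In both statements $\mathcal K$ depends only on $d$, $m$, $\beta$, $\gamma$, $C_1$, $C_2$ and an
upper bound for $\F[v_0]$, which is finite. These are the main results of~\cite{BDMN2}.
Theorem~\ref{Thm:Rates} is \cite[Theorem~4]{BDMN2}, and Theorem~\ref{Thm:RUC} is
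\cite[Theorem~5]{BDMN2} when $\gamma\le0$. When $0<\gamma<d$ it is stronger: the exponent
in~\cite{BDMN2} then carries an extra factor $\zeta\le1$, with $\zeta<1$ for every
$q>\frac{2-m}{1-m}$.

In~\cite{BDMN2}, Inequality~\eqref{HP} is applied to $(w-1)\,\B^{m-1}$. The Dirichlet form of this
function is controlled by $\I[v]$ only up to an additive error, which can be absorbed once $w$ is
uniformly close to~$1$. Uniform convergence must therefore be established beforehand. This takes
a weighted parabolic Harnack inequality, H\"older estimates at the origin, scaled derivative
estimates at infinity and a compactness argument. Interpolation with H\"older norms, with two
cases according to the sign of $\gamma$, then makes the convergence quantitative.

Two observations replace all these steps. First, we apply~\eqref{HP} to the \emph{relative
pressure} $f=v^{m-1}-\B^{m-1}$, whose gradient is the one that appears in $\I[v]$. The average of
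$f$ is not zero, but conservation of mass says that it is zero for a measure comparable to $\nu$,
and this is enough. The error becomes multiplicative:
\[
\tfrac m{1-m}\,\I[v]\ge2\,(1-m)\,\Lambda\,e^{-7\,\|\log w\|_\infty}\,\F[v]\,.
\]
So $\F$ decays exponentially with no smallness condition. Second, the relative error obeys
$\LL^q(d\mu)$ energy estimates on the whole space, whose dissipation controls the right-hand side
of~\eqref{CKN}. By doubling $q$ repeatedly, exponential decay passes from $\F$ to the uniform
norm.

\medskip Let us indicate where the tools come from. Poincar\'e inequalities for linearized fast
diffusion go back to~\cite{CLMT}. The framework (H1)-(H2), the relative mass, and the upgrade of a
rough rate to the sharp one by Gronwall's lemma are taken from~\cite{BBDGV,BDGV,BDMN2}. The bound
of $\|w-1\|_p^p$ by the free energy is from~\cite{BGV}. The change of measure in
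Lemma~\ref{Lem:EEP} is the perturbation argument of R.~Holley and D.~Stroock~\cite{HS}. The
iteration in Lemma~\ref{Lem:Uniform} is N.~Alikakos' version~\cite{Al} of J.~Moser's
method~\cite{Mo}. On bounded domains, M.~Bonforte and A.~Figalli~\cite{BF} bound the relative
error by the entropy through a smoothing effect, once this error is small, and
G.~Akagi~\cite{Ak} recovers their entropy rate by an energy method. For the weighted equation, the
later papers~\cite{BS2,BDNS} obtain convergence in relative error for more general data, in a
smaller range of $m$; they rely on the Harnack and H\"older estimates of~\cite{BS1}. Our
contribution is the choice of unknowns and the order of the argument, which make such estimates
unnecessary under (H1)-(H2).

Section~\ref{Sec:Prelim} introduces the relative pressure and justifies the integrations by parts.
Section~\ref{Sec:Main} contains the two estimates and the proof of the theorems.
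Section~\ref{Sec:Comments} discusses the scope of the method.

Integrals without a domain are taken over $\R^d$, and $B_R:=\{|x|<R\}$. The letter $K$ stands for
positive constants which depend only on $d$, $m$, $\beta$, $\gamma$, $C_1$, $C_2$ and may change
from line to line. Constants which may also depend on $q$ are written $K_q$.

\section{Relative pressure, relative entropies and relative mass}\label{Sec:Prelim}

\subsection{The solutions and their relative pressure}

As in~\cite[Section~2.2]{BDMN2}, \emph{the solution} is the one given by the standard $\LL^1$
theory and by approximation of the initial datum (see~\cite{HP,Va}), for which the comparison
principle holds. We use only the following classical properties. The solution is continuous in
$t\ge0$ with values in $\LL^1_{\rm loc}(d\mu)$, and it stays between the two stationary solutions
of (H1):
\begin{equation}\label{trap}
\B_{C_1}\le v(t)\le\B_{C_2}\quad\forall\,t\ge0\,.
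\end{equation}
It is smooth on $\{t>0,\ x\neq0\}$, where the equation has smooth coefficients and is locally
uniformly parabolic~\cite{LSU}. Smoothness serves only to justify differentiation. No bound on
derivatives is used, and continuity at the origin is not needed.

Let us define
\[
P:=\B^{m-1}=C+|x|^\sigma\,,\quad f:=v^{m-1}-P\,,\quad h:=\frac fP=w^{m-1}-1\,,\quad
\D:=|x|^{\frac{\gamma-\beta}2}\,\nabla\,.
\]
Then $P\ge C_2$, $|\D P|^2=\sigma^2\,|x|^\sigma\le\sigma^2\,P$, and
\[
w=(1+h)^{-\delta}\,,\quad d\nu=P^{-p}\,d\mu\,,\quad\I[v]=\int v\,|\D f|^2\,d\mu\,.
\]
The bounds~\eqref{trap} mean that $C_2\le C+f\le C_1$. Hence
\begin{equation}\label{bounds}
|f|\le C_1-C_2\,,\quad\varepsilon(t):=\|\log w(t)\|_\infty\le\varepsilon_0:=\delta\,\log\tfrac{C_1}{C_2}\,,
\quad|w-1|+|\log w|\le K\,|h|\,.
\end{equation}
Since $(1+h)^{-p}=w^{2-m}$, we also have
\begin{equation}\label{pinch}
e^{-2\varepsilon}\le(1+s)^{-p}\le e^{2\varepsilon}\quad\mbox{for all $s$ between $0$ and $h$}\,.
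\end{equation}
For $q\ge2$, it follows that
\begin{equation}\label{Phi}
\Phi_q(h):=q\int_0^h\frac{|s|^{q-2}\,s}{(1+s)^p}\,ds\quad\mbox{satisfies}\quad
e^{-2\varepsilon}\,|h|^q\le\Phi_q(h)\le e^{2\varepsilon}\,|h|^q\,.
\end{equation}
The $\mu$-density of $\F[v]$ is $\frac12\,m\,\delta^2\,P^{2-p}\,\Phi_2(h)$. Indeed, both vanish at
$h=0$ and have derivative $m\,\delta^2\,P^{2-p}\,h\,(1+h)^{-p}$ with respect to $h$. Therefore
\begin{equation}\label{F-L2}
e^{-2\varepsilon}\int f^2\,d\nu\le\frac2{m\,\delta^2}\,\F[v]\le e^{2\varepsilon}\int f^2\,d\nu\,.
\end{equation}
In the same way, $1-w=\delta\int_0^h(1+s)^{-p}\,ds$ shows that
\begin{equation}\label{mass}
(\B-v)\,d\mu=\delta\,a\,f\,d\nu\quad\mbox{for a function $a$ with}\quad
e^{-2\varepsilon}\le a\le e^{2\varepsilon}\,.
\end{equation}
By (H2) and~\eqref{mass}, the bounded function $f(0)$ is in $\LL^1(d\nu)$, hence in $\LL^2(d\nu)$.
Thus $\F[v_0]$ is finite.

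\subsection{Entropy identities and conservation of relative mass}

For $0<2\,r<1\le R$, let $\chi$ be a smooth function with $0\le\chi\le1$ and
$|\nabla\chi|\le K/|x|$, equal to $1$ on $\{2\,r\le|x|\le R\}$ and supported in
$\{r\le|x|\le2\,R\}$. As $|\D\chi|^2\le K\,|x|^{-\sigma}$, every bounded function $g$ satisfies
\begin{equation}\label{cutoff}
\int g^2\,|\D\chi|^2\,d\mu\le K\,r^{d-2-\beta}\,\|g\|_\infty^2
+K\int_{B_{2R}\setminus B_R}\frac{g^2}P\,d\mu\,.
\end{equation}
If $g^2/P$ is $\mu$-integrable, the right-hand side tends to $0$ as $r\to0$ and $R\to\infty$. In
particular, let $g$ be bounded and of class $C^1$ outside the origin. Approximating $g$ by
$\chi\,g$, we see that~\eqref{CKN} applies to $g$ if $g\in\LL^2(d\mu)$, and that~\eqref{HP} applies
to $g$ if $g\in\LL^2(d\nu)$. For the latter, use~\eqref{cutoff} with $\sqrt\B\,g$.

\begin{Lem}[Entropy identities]\label{Lem:Identities}
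Let $q\ge p$ and $\Z_q(t):=\int\Phi_q(h(t))\,d\mu$. The functions $\F[v(t)]$ and $\Z_q(t)$ are
finite and locally absolutely continuous on $[0,\infty)$ and, for a.e.~$t>0$,
\begin{equation}\label{identities}
\frac d{dt}\,\F[v]=-\,m\,\delta\,\I[v]\,,\qquad
\Z_q'=-\,\frac q\delta\int v\,\D f\cdot\D\big(P^\delta\,|h|^{q-2}\,h\big)\,d\mu\,.
\end{equation}
If $m>m_\ast$, then $\int(v(t)-\B)\,d\mu=0$ for all $t\ge0$.
\end{Lem}

\begin{proof}
Since $v_t=-\,\delta\,P^{-\delta}\,(1+h)^{-p}\,h_t$, each of the three pairs
\[
(\varphi,\Psi)=\big(f,\ \tfrac\delta2\,P^{2-p}\,\Phi_2(h)\big)\,,\quad
\big(P^\delta\,|h|^{q-2}\,h,\ \tfrac\delta q\,\Phi_q(h)\big)\,,\quad\big(1,\ \B-v\big)
\]
satisfies $\Psi_t=-\,\varphi\,v_t$. Testing~\eqref{FP} with $\chi^2\,\varphi$ gives, for $t>0$,
\begin{equation}\label{local}
\frac d{dt}\int\chi^2\,\Psi\,d\mu=-\int\chi^2\,v\,\D f\cdot\D\varphi\,d\mu
-2\int\chi\,\varphi\,v\,\D f\cdot\D\chi\,d\mu\,,
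\end{equation}
and $\int\chi^2\,\Psi\,d\mu$ is continuous at $t=0$. It remains to remove $\chi$.

\step1 Take the first pair. The last term of~\eqref{local} is at most
$\frac12\int\chi^2\,v\,|\D f|^2\,d\mu+2\int v\,f^2\,|\D\chi|^2\,d\mu$. We integrate in time,
use~\eqref{Phi} and~\eqref{cutoff} with $g=\sqrt v\,f$, and let $r\to0$. With
$G_R(t):=\int_{B_R}f(t)^2\,d\nu$, the result is
\[
G_R(t)+\int_0^t\!\int_{B_R}v\,|\D f|^2\,d\mu\,ds\le K\,\F[v_0]+K\int_0^tG_{2R}(s)\,ds\,.
\]
Since $f$ is bounded, $G_R\le K\,R^{d-\gamma}$. Applying the inequality $j$ times, we find
\[
G_R(t)\le K\,\F[v_0]\,e^{Kt}+K\,(2^jR)^{d-\gamma}\,\frac{(K\,t)^j}{j!}\,.
\]
Let $j\to\infty$ and then $R\to\infty$. For every $T>0$, we conclude that $\int f^2\,d\nu$ is
bounded on $[0,T]$, and then that $\I[v]$ is integrable on $(0,T)$.

\step2 In the second pair, $\varphi=P^{p-q}\,|f|^{q-2}\,f$ with $q\ge p>2$. So the first two pairs
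satisfy
\[
|\varphi|\le K_q\,|f|\,,\quad|\D\varphi|\le K_q\,\big(|\D f|+|f|/\sqrt P\,\big)\,,\quad
0\le\Psi\le K_q\,f^2\,P^{-p}\,.
\]
By Step~1, $\Psi(t)$ is $\mu$-integrable for every $t$, and $v\,\D f\cdot\D\varphi$ is integrable
on $(0,T)\times\R^d$ for $dt\,d\mu$. The integral over $(0,T)$ of the last term of~\eqref{local} is
bounded in absolute value by
\[
K_q\,\Big(\int_0^T\I[v]\,dt\Big)^{1/2}\,\Big(\int_0^T\!\!\int v\,f^2\,|\D\chi|^2\,d\mu\,dt\Big)^{1/2}\,,
\]
which tends to $0$ as $r\to0$ and $R\to\infty$, by~\eqref{cutoff}. Dominated convergence
yields~\eqref{identities} in integrated form.

If $m>m_\ast$, then $\nu$ is finite. Hence $\B-v$ is $\mu$-integrable by~\eqref{mass}, and
$\int v\,|\D\chi|^2\,d\mu\to0$ uniformly in $t$ by~\eqref{cutoff}. The same limit with the third
pair shows that $\int(\B-v)\,d\mu$ is constant. It is zero by (H2).
\end{proof}

\section{Spectral gap, relative uniform convergence and asymptotic rates}\label{Sec:Main}

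From now on $\lambda:=(1-m)\,\Lambda=\Lambda/\delta$.

\subsection{The Hardy-Poincar\'e inequality: a nonlinear spectral gap}

\begin{Lem}[Entropy -- entropy production inequality]\label{Lem:EEP}
For every $t>0$,
\[
m\,\delta\,\I[v(t)]\ge2\,\lambda\,e^{-7\,\varepsilon(t)}\,\F[v(t)]\,.
\]
\end{Lem}

\begin{proof}
Let $c$ minimize $\int|f-c|^2\,d\nu$. If $m\le m_\ast$, then $c=0$. If $m>m_\ast$, then
$\int a\,f\,d\nu=0$ by~\eqref{mass} and Lemma~\ref{Lem:Identities}. In both cases
$\int a\,f^2\,d\nu\le\int a\,|f-c|^2\,d\nu$, so that
$\int f^2\,d\nu\le e^{4\varepsilon}\int|f-c|^2\,d\nu$. Using~\eqref{F-L2}, then~\eqref{HP}, and
finally $\B\le e^\varepsilon\,v$, we obtain
\[
\frac{2\,\Lambda}{m\,\delta^2}\,\F[v]\le e^{6\varepsilon}\,\Lambda\int|f-c|^2\,d\nu
\le e^{6\varepsilon}\int\B\,|\D f|^2\,d\mu\le e^{7\varepsilon}\,\I[v]\,.\qedhere
\]
\end{proof}

\subsection{The Caffarelli-Kohn-Nirenberg inequality: uniform decay}

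\begin{Lem}[From the free energy to the relative error]\label{Lem:Uniform}
Assume that $\F[v(t)]\le A\,e^{-p\,\kappa\,t}$ for all $t\ge0$, where $A\ge0$ and
$0<\kappa\le\lambda$. Then
\[
\|h(t)\|_q\le K\,\big(1+A^{1/p}\big)\,e^{-\kappa\,t}\quad\forall\,t\ge0\,,\quad
\forall\,q\in[p,\infty]\,.
\]
\end{Lem}

\begin{proof}
Set $N_q:=\max\big\{\|h(0)\|_\infty,\ \sup_{t\ge0}e^{\kappa t}\,\|h(t)\|_q\big\}$. Since $p>2$ and
$f$ is bounded, \eqref{F-L2} gives $\|h\|_p^p=\int|f|^p\,d\nu\le K\,\F[v]$. Hence
$N_p\le K\,(1+A^{1/p})$. We now take $q\ge2\,p$ with $N_{q/2}<\infty$ and estimate $N_q$.

\step1 Let $X:=\sqrt P\,\D h$ and $Y:=h\,\D P/\sqrt P$, so that $|Y|\le\sigma\,|h|$. From $f=P\,h$
we compute
\[
v\,\D f\cdot\D\big(P^\delta\,|h|^{q-2}\,h\big)=w\,|h|^{q-2}\,(X+Y)\cdot\big((q-1)\,X+\delta\,Y\big)\,.
\]
Because $0<\delta\le q-1$,
\[
(X+Y)\cdot\big((q-1)\,X+\delta\,Y\big)\ge(q-1)\,\big(|X|^2-2\,|X|\,|Y|\big)
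\ge(q-1)\,\big(\tfrac12\,|X|^2-2\,\sigma^2\,h^2\big)\,.
\]
Let $g:=|h|^{q/2}$. This function is bounded, of class $C^1$ outside the origin and
$\mu$-integrable, and $|h|^{q-2}\,|X|^2=4\,q^{-2}\,P\,|\D g|^2$. Since $P\ge C_2$ and
$e^{-\varepsilon_0}\le w\le e^{\varepsilon_0}$, the second identity in~\eqref{identities} gives
\begin{equation}\label{energy}
\Z_q'\le K\,q^2\,\|g\|_2^2-b\,\|\D g\|_2^2\quad\mbox{with}\quad b:=C_2\,e^{-\varepsilon_0}/\delta\,.
\end{equation}

\step2 H\"older's inequality and~\eqref{CKN} imply the Nash-type inequality
\[
\|g\|_2^2\le K\,\|\D g\|_2^{\frac{2n}{n+2}}\,\|g\|_1^{\frac4{n+2}}\,.
\]
By~\eqref{Phi}, $(1+q\,\kappa)\,\Z_q\le K\,q^2\,\|g\|_2^2$. We add this to~\eqref{energy} and apply
Young's inequality with exponents $\frac{n+2}n$ and $\frac{n+2}2$:
\[
\Z_q'+(1+q\,\kappa)\,\Z_q\le K\,q^2\,\|g\|_2^2-b\,\|\D g\|_2^2
\le K\,q^{n+2}\,\|g\|_1^2=K\,q^{n+2}\,\|h\|_{q/2}^q\,.
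\]
So $y(t):=e^{q\kappa t}\,\Z_q(t)$ satisfies
\[
y'+y\le K\,q^{n+2}\,N_{q/2}^q\,,\qquad
y(0)\le K\,\|h(0)\|_\infty^{q/2}\,\|h(0)\|_{q/2}^{q/2}\le K\,N_{q/2}^q\,.
\]
Hence $y\le K\,q^{n+2}\,N_{q/2}^q$ on $[0,\infty)$. By~\eqref{Phi}, with some $K\ge1$ independent
of $q$,
\[
N_q\le\big(K\,q^{n+2}\big)^{1/q}\,N_{q/2}\,.
\]
The product of these factors over $q=2^j\,p$, $j\ge1$, is finite because
$\sum_jj\,2^{-j}<\infty$. Thus $N_{2^jp}\le K\,N_p$ for all $j$. Letting $j\to\infty$ proves the
lemma for $q=\infty$, and H\"older's inequality gives the exponents between $p$ and $\infty$.
\end{proof}

\subsection{Convergence with sharp rates}

\begin{proof}[Proof of Theorems~\ref{Thm:Rates} and~\ref{Thm:RUC}]
Lemmas~\ref{Lem:Identities} and~\ref{Lem:EEP} give
\begin{equation}\label{Gronwall}
\F[v(t)]\le\F[v_0]\,\exp\Big(-2\,\lambda\int_0^te^{-7\,\varepsilon(s)}\,ds\Big)\quad\forall\,t\ge0\,.
\end{equation}
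Since $\varepsilon\le\varepsilon_0$, Lemma~\ref{Lem:Uniform} applies with $A=\F[v_0]$ and
$\kappa=\kappa_0:=2\,\lambda\,e^{-7\varepsilon_0}/p$. By~\eqref{bounds} we have
$\varepsilon\le K\,\|h\|_\infty$, and so
\[
E:=\int_0^\infty\varepsilon(s)\,ds\le\frac K{\kappa_0}\,\big(1+\F[v_0]^{1/p}\big)\,.
\]
Inserting $e^{-7\varepsilon}\ge1-7\,\varepsilon$ in~\eqref{Gronwall}, we obtain
\[
\F[v(t)]\le e^{14\,\lambda\,E}\,\F[v_0]\,e^{-2\,\lambda\,t}\quad\forall\,t\ge0\,,
\]
which is Theorem~\ref{Thm:Rates}. Lemma~\ref{Lem:Uniform} now applies with
$\kappa=2\,\lambda/p=2\,\frac{(1-m)^2}{2-m}\,\Lambda$. Since $|w-1|\le K\,|h|$,
Theorem~\ref{Thm:RUC} follows.
\end{proof}

\section{Extensions and comments}\label{Sec:Comments}

\subsection{Weaker assumptions}

If $m<m_\ast$, the integrability of $v_0-\B$ was used only to show that $\F[v_0]$ is finite. In
this range both theorems therefore hold under (H1) and $\F[v_0]<\infty$, that is, with $f(0)$ in
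$\LL^2(d\nu)$ instead of $\LL^1(d\nu)$. Without weights, non-integrable perturbations are studied
by comparison methods in~\cite{FVWY}.

The restrictions on $\beta$ and $\gamma$ entered the estimates only through $\sigma>0$,
$\beta<d-2$ and~\eqref{CKN}. For $d\ge3$ the proof thus applies without change to
$(\beta,\gamma)=(0,0)$, where~\eqref{CKN} is Sobolev's inequality. It then gives
\cite[Theorem~1]{BDGV} for $m\in(0,1)$.

\subsection{Concluding remarks}

The bounds~\eqref{trap} are used throughout. Our argument does not replace the regularity theory
of~\cite{BS1,BS2,BDNS} for data which are not trapped between two profiles. The word \emph{sharp}
refers, as in~\cite{BDMN2}, to the exponent of Theorem~\ref{Thm:Rates}, which is that of the
linearized equation. We do not claim that the exponent of Theorem~\ref{Thm:RUC} is optimal, and we
have not revisited the refinement by best matching profiles in~\cite[Section~4.1]{BDMN2}.

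\end{document}
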